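\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\RTPAM}{RTPAM}
\DeclareMathOperator{\Poi}{Poi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Online Bipartite Matching in Random Type Models\\ with Bursts and Non-Identical Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bipartite matching when the input consists of independent rounds, each of which has its own known distribution and brings a burst of identical online nodes. This contains the Random Type Poisson Arrival Model of Borodin, Karavasilis and Pankratov, the known i.i.d.\ model, and its non-identical version. We determine the optimal competitive ratio on sparse random inputs, where expected degrees are bounded and no neighbor of an online node can be predicted, even given another neighbor. The ratio is $3/4$ if the rounds come in adversarial order and $1-e^{1-e}\approx 0.8206$ if they come in random order. Both guarantees allow arbitrary burst sizes and arbitrary weights on the offline nodes. They also hold, with no bound on the degrees, for every random graph with independent edges of vanishing probability. There $3/4$ is again optimal, and the second guarantee carries over to the query-commit model. Without bursts, the best ratios previously known to hold throughout these classes were $0.69$ and $0.705$. When types treat the offline nodes symmetrically, the simple greedy algorithm attains our bounds. Finally, some assumption on the input is necessary: we give an instance with independent arrivals on which no algorithm beats $191/256$, improving the known upper bound of $3/4$.
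\end{abstract}

\section{Introduction}

In online bipartite matching the offline nodes are known from the start, and each online node must be matched or lost at the moment it reveals its neighbors. Karp, Vazirani and Vazirani~\cite{KVV} showed that $1-1/e$ is the best competitive ratio against an adversary. Feldman et al.~\cite{FMMM} showed that one can do better when online nodes are drawn i.i.d.\ from a known distribution. After a long sequence of improvements up to $0.716$~\cite{HSY}, D\"utting, Feldman and Molina~\cite{DFM} proved that the optimal ratio for stationary Poisson arrivals is $1-e^{1-e}$, which meets the upper bound of Chierichetti et al.~\cite{CGPV}. For an adversarial graph in random order the best known ratio is $0.698$~\cite{PT}.

Request streams depart from the i.i.d.\ assumption in two evident ways. First, identical requests come in bursts. Borodin, Karavasilis and Pankratov~\cite{BKP} modeled this by the Random Type Poisson Arrival Model, in which each random type is repeated a Poisson number of times. They proved that \textsc{Greedy}, which takes the first free neighbor, has ratio at least $0.715$ there, and they proposed the study of the whole class of such models. Second, the distribution of requests changes over time. For independent non-identical arrivals, Tang, Wu and Wu~\cite{TWW} gave a $0.666$-competitive algorithm and an upper bound of $3/4$. Chen, Huang and Sun~\cite{CHS} obtained $0.69$, and $0.705$ for random order and for the query-commit model.

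A parallel line of work analyzes particular families of sparse random graphs: Erd\H{o}s--R\'enyi graphs~\cite{MJ}, configuration models~\cite{NSP}, Chung--Lu--Vu graphs~\cite{ACI} and stochastic block models~\cite{BCSS,CCP}. It leaves open what an online algorithm can guarantee on a sparse random graph of arbitrary structure.

We answer this question, allowing bursts and changing distributions at the same time. For sparse random inputs (Definition~\ref{def:sparse}) the optimal ratio is exactly $3/4$ in adversarial order (Theorems~\ref{thm:adv} and~\ref{thm:advtight}) and exactly $1-e^{1-e}$ in random order (Theorems~\ref{thm:rand} and~\ref{thm:randtight}). Thus bursts do not lower the worst-case ratio, while a changing distribution lowers it to $3/4$ and no further. Both algorithms also work for an arbitrary matrix of vanishing edge probabilities. The constant $3/4$ does not extend to all independent arrivals: Theorem~\ref{thm:hard} gives an unconditional upper bound of $191/256$. We do not determine the optimal ratio for unrestricted independent arrivals, and our positive results are asymptotic.

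The proof starts from a lower bound on the number of arrivals that a random set of offline nodes could absorb, in terms of the offline optimum. For adversarial order it turns out that a \emph{single} random set is enough. If the optimum covers every offline node, it is a uniformly random half. The resulting bound does not depend on the order of the rounds, and an online algorithm can exploit it by keeping its set of available nodes close to a product distribution.

Several ingredients have precedents. The expression in Lemma~\ref{lem:bethe} is a multi-type form of the matching formula of Bordenave, Lelarge and Salez~\cite{BLS}. For single arrivals that lemma also follows from the duality of~\cite{DFM}. Our proof, which allows bursts, uses the interpolation method~\cite{BGT,Salez} in a form close to that of Mourrat~\cite{Mourrat}. The differential equation and the convexity step in Section~\ref{sec:rand} are those of the symmetric case in~\cite{DFM}. Declining matches and discarding offline nodes in order to control probabilities are known devices~\cite{BSSX,BDPSW}.

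\emph{Organization.} Section~\ref{sec:prelim} defines the model and collects the results we cite. Section~\ref{sec:main} bounds the offline optimum, gives the algorithm, and treats adversarial order, random order and large probabilities in turn. Section~\ref{sec:conclusion} lists open problems. Two lemmas are proved in Appendix~\ref{sec:tech}.

\section{Preliminaries}\label{sec:prelim}

The offline nodes are $[n]$, and node $j$ has weight $w_j\ge0$. An instance of the \emph{Random Type Model} consists of $T$ independent random pairs $(N_t,B_t)$, where $N_t\subseteq[n]$ and $B_t\in[n]$ may be correlated with each other. In round $t$, a burst of $B_t$ online nodes with neighborhood $N_t$ arrives, one node after another. A round in which nothing arrives has $N_t=\emptyset$. The algorithm knows the $T$ distributions and is told which round is in progress. It is not told $B_t$.

In \emph{adversarial order} the rounds follow a fixed permutation that the algorithm does not know. In \emph{random order} the permutation is uniform. Identically distributed rounds are a special case of random order. We write $\ALG$ and $\OPT$ for the expected weight of the offline nodes covered by the algorithm and by an optimal matching of the realized graph $G$. Put
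\[p_{jt}=\Pr(j\in N_t),\qquad d_j=\sum_t p_{jt}.\]

\begin{definition}\label{def:sparse}
Let $\Delta\ge1$ and $0<\eps<1$. An instance is \emph{$(\Delta,\eps)$-sparse} if for all $t$ and all $j\ne k$,
\[d_j\le\Delta,\qquad \E\bigl(|N_t|^2\mid j\in N_t\bigr)\le\Delta^2,\qquad p_{jt}\le\eps,\qquad \Pr(k\in N_t\mid j\in N_t)\le\eps.\]
It has \emph{$\eps$-small edges} if $B_t=1$ for all $t$ and the events $j\in N_t$ are independent with $p_{jt}\le\eps$. It is \emph{$(\Delta,\eps)$-admissible} if it is of either kind.
\end{definition}

The model $\RTPAM(n,c)$ of~\cite{BKP} has $n$ rounds. In each, a type contains every offline node independently with probability $c/n$ and is repeated $\Poi(1)$ times. It is $(c+2,c/n)$-sparse, and it remains so under any other law for the number of repetitions. Sparse stochastic block models and cuckoo hashing graphs of bounded degree are also sparse, with $\eps=O(1/n)$.

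For a bipartite graph $G$, let $\nu(G)$ be the size of a maximum matching, and let $D(G)$ be the set of offline nodes missed by some maximum matching. We use these standard facts~\cite{LP}.
\begin{itemize}
\item[(M1)] $\nu$ is a monotone submodular function of the set of online nodes. Adding online nodes can only shrink $D$.
\item[(M2)] A new node with neighborhood $N$ raises $\nu$ exactly when $N$ meets $D$. Adding $B$ such nodes raises $\nu$ by at most $\min(B,|N\cap D|)$.
\item[(M3)] For any maximum matching, $D$ is the set of offline nodes reachable by alternating paths from unmatched offline nodes.
\end{itemize}

For $c\in[0,1]^n$, let $H(c)$ be a random set containing each $j$ with probability $c_j$, independently of everything else. Write $y(S)=\sum_{j\in S}y_j$ and define
\[r_t(c,S)=\E\min\bigl(B_t,|N_t\cap S\cap H(c)|\bigr),\qquad P_t(c)=\{y\ge0:\ y(S)\le r_t(c,S)\text{ for all }S\}.\]
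Every $y\in P_t(c)$ has $y_j\le c_jp_{jt}$. Since $r_t(c,\cdot)$ is monotone and submodular, $P_t(c)$ is a polymatroid. The description of the vertices of a polymatroid and the theorem on sums of polymatroids~\cite[Chapter 44]{Schrijver} give the following.
\begin{itemize}
\item[(P1)] For each $y\in P_t(c)$ there is a random list $\pi$ of distinct offline nodes, independent of $(N_t,B_t)$ and $H(c)$, such that each $j$ is among the first $B_t$ members of $\pi$ that lie in $N_t\cap H(c)$ with probability exactly $y_j$.
\item[(P2)] If $b\ge0$ and $b(S)\le\sum_t r_t(c,S)$ for all $S$, then $b=\sum_t y_t$ with $y_t\in P_t(c)$.
\end{itemize}

We also use Harris's inequality~\cite{Harris}: an increasing and a decreasing bounded function of independent random variables have nonpositive covariance. The last result we need is a hard instance.

\begin{theorem}[\cite{CGPV}]\label{thm:cgpv}
Take $n$ offline and $n$ online nodes. Each online node independently picks a number $i\ge2$ with probability $1/(i(i-1))$, and then picks $i$ neighbors uniformly with replacement. Then $\OPT=n-o(n)$, and every online algorithm has $\ALG\le(1-e^{1-e})n+o(n)$.
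\end{theorem}

\section{Matching in the Random Type Model}\label{sec:main}

\subsection{An Upper Bound on the Maximum Matching}

Let $G^{\mathrm P}$ be the graph that contains $\Poi(1)$ independent draws of each round, in place of exactly one. Define
\[\varphi(c)=1-c+c\ln c=\max_{h\ge0}\,(1-e^{-h}-ch),\qquad 0<c\le1.\]

\textit{High level idea.} We switch the rounds on gradually, and let each offline node buy private online nodes at price $c_j$. Under an optimal purchase, node $j$ lies in $D$ with probability at most $c_j$. These events are positively correlated, so a new burst gains no more from $D$ than it would from $H(c)$.

\begin{lemma}\label{lem:bethe}
For every instance and every $c\in(0,1]^n$,
\[\E\,\nu(G^{\mathrm P})\le\sum_t r_t(c,[n])+\sum_j\varphi(c_j).\]
\end{lemma}
\begin{proof}
For $s\in[0,1]$ and $h\in\mathbb R_{\ge0}^n$, take $\Poi(s)$ draws of each round and, for each $j$, $\Poi(h_j)$ online nodes with neighborhood $\{j\}$. Let $V(s,h)$ be the expected value of $\nu$ for this graph, and let $D$ refer to this graph. By (M2),
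\[\frac{\partial V}{\partial h_j}=q_j:=\Pr(j\in D),\qquad \frac{\partial V}{\partial s}\le\sum_t\E\min(B_t,|N_t\cap D|),\]
where $(N_t,B_t)$ is independent of $D$.

We claim that $\E\min(B,|N\cap D|)\le\E\min(B,|N\cap H(q)|)$ for fixed $N$ and $B$. Replace the indicators $X_j$ of the events $j\in D$, for $j\in N$, by independent copies, one at a time. When $X_j$ is replaced, the function has the form $f+X_jg$. Here $f$ and $g$ depend only on the other indicators, and $g$ is decreasing in them. Condition on the copies already inserted. By (M1), $X_j$ is a decreasing function of the independent Poisson counts, and $g$ is an increasing one. By Harris's inequality the replacement does not decrease the expectation, which proves the claim.

Now let $Q(s)=\max_{h\ge0}\bigl(V(s,h)-\sum_jc_jh_j\bigr)$. The maximum is attained because $V\le n$ and $c_j>0$. At a maximizer $h_s$ we have $q_j\le c_j$ for all $j$. Hence $\partial V/\partial s\le R:=\sum_tr_t(c,[n])$ at $(s,h_s)$. The second derivative of $V$ in $s$ is bounded uniformly in $h$, so
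\[Q(s)-Q(s-\eta)\le V(s,h_s)-V(s-\eta,h_s)\le\eta R+O(\eta^2).\]
Summing over a fine partition of $[0,1]$ gives $Q(1)\le Q(0)+R$. Finally, $Q(0)=\sum_j\varphi(c_j)$ and $Q(1)\ge V(1,0)=\E\,\nu(G^{\mathrm P})$.
\end{proof}

The next lemma lets us express errors in terms of $\OPT$.

\begin{lemma}\label{lem:degree}
Every $(\Delta,\eps)$-sparse instance has $\sum_jw_jd_j\le2\Delta\OPT$.
\end{lemma}
\begin{proof}
Let the first node of each round propose to a uniformly random neighbor. By Jensen's inequality, $j$ receives a proposal in round $t$ with probability at least $p_{jt}/\Delta$. So it receives some proposal with probability at least $1-e^{-d_j/\Delta}\ge d_j/(2\Delta)$. The nodes that receive proposals can be matched simultaneously.
\end{proof}

Passing from $G$ to $G^{\mathrm P}$ can lose a constant factor in general. On admissible instances the loss vanishes, as we prove in Appendix~\ref{sec:tech}.

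\begin{lemma}\label{lem:poisson}
For all $\Delta\ge1$ and $\delta>0$ there is $\eps>0$ such that every $(\Delta,\eps)$-admissible instance has $\E\,\nu(G^{\mathrm P})\ge(1-\delta)\,\E\,\nu(G)$.
\end{lemma}

We now turn these bounds into a plan for the algorithm. Fix $\delta\in(0,1)$ and an optimal matching for each realization of $G$. Put
\[x_j=(1-\delta)\Pr(j\text{ is covered by the optimal matching}),\qquad\text{so that}\qquad\sum_jw_jx_j=(1-\delta)\OPT.\]

\begin{lemma}\label{lem:plan}
Fix $\Delta$, $\delta$ and an integer $K\ge1$. Let $\Delta'=\max(\Delta,\,6K/\delta+2)$ and let $\eps$ be small enough. Consider a $(\Delta,\eps)$-admissible instance, and vectors $c^1,\dots,c^K\in[1/6,1]^n$ and $b^1,\dots,b^K$ with
\[0\le b^k_j\le x_j-\varphi(c^k_j)\qquad\text{for all }j,k.\]
By ignoring some edges at random, an online algorithm can obtain a $(\Delta',\eps)$-sparse instance in which
\begin{enumerate}
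\item $\sum_jw_jd_j\le2\Delta'\OPT$, where $\OPT$ refers to the original instance, and
\item there are $y^k_t\in P_t(c^k)$ with $\sum_ty^k_t=(1-\delta)b^k$ for every $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Deleting the offline nodes outside a set $S$ preserves admissibility. Lemmas~\ref{lem:poisson} and~\ref{lem:bethe}, applied to what remains, give
\[x(S)\le\sum_tr_t(c^k,S)+\sum_{j\in S}\varphi(c^k_j).\]
So $b^k(S)\le\sum_tr_t(c^k,S)$ for all $S$, and (P2) gives $b^k=\sum_t\bar y^k_t$ with $\bar y^k_t\in P_t(c^k)$. Set $y^k_t=(1-\delta)\bar y^k_t$. If the instance is sparse, we ignore no edges and use Lemma~\ref{lem:degree}.

Otherwise the instance has small edges. Ignore edges independently, so as to lower $p_{jt}$ to
\[p'_{jt}=\min\Bigl(p_{jt},\ \frac6\delta\sum_k\bar y^k_{jt}\Bigr).\]
Then $\sum_tp'_{jt}\le(6K/\delta)x_j$. Also $\sum_jp'_{jt}\le6K/\delta$, because $B_t=1$ implies $\bar y^k_t([n])\le1$. So the new instance is $(\Delta',\eps)$-sparse and satisfies the first claim.

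For the second claim, fix $t,k,S$, and write $\bar y=\bar y^k_t$ and $c=c^k$. We must show that $r':=1-\prod_{j\in S}(1-p'_{jt}c_j)$ is at least $(1-\delta)\bar y(S)$. This is clear if $r'\ge1-\delta$, so suppose $r'<1-\delta$. Let $S_1=\{j\in S:p'_{jt}=p_{jt}\}$ and $\ell=\bar y(S\setminus S_1)$. Let $a=r_t(c,S_1)\ge\bar y(S_1)$. Outside $S_1$ we have $p'_{jt}c_j\ge\bar y_j/\delta$, so
\[\delta<1-r'\le(1-a)e^{-\ell/\delta}.\]
Therefore $r'-a\ge(1-a)(1-e^{-\ell/\delta})\ge(1-a)e^{-\ell/\delta}\,\ell/\delta\ge\ell$, and $r'\ge\bar y(S)$.
\end{proof}

\subsection{Following a Plan}

The algorithm \textsc{Track} keeps a set $L$ of \emph{live} offline nodes and a vector $u$ with $u_j=\Pr(j\in L)$. Initially $L=[n]$ and $u_j=1$. At the start of round $t$ it is handed a vector $c\in(0,1]^n$ and a vector $y\in P_t(c)$. Its target for the round is
\begin{equation}\label{eq:target}
z_j=y_j\min(1,u_j/c_j).
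\end{equation}

\begin{lemma}\label{lem:thin}
$z\in P_t(u)$.
\end{lemma}
\begin{proof}
Let $A\subseteq N_t\cap H(c)$ be the set selected in (P1) for $y$. Obtain $H(u)$ from $H(c)$ by independent coins: keep each member $j$ with probability $\min(1,u_j/c_j)$, and add non-members as needed when $u_j>c_j$. Then $A\cap H(u)$ is a subset of $N_t\cap H(u)$ with at most $B_t$ elements, and it contains $j$ with probability $z_j$. Hence $z(S)\le r_t(u,S)$ for all $S$.
\end{proof}

Let $\pi$ be the random list that (P1) provides for $z\in P_t(u)$, and put $\theta_j=z_j/u_j\le p_{jt}$. Let $s_j(L)$ be the probability, over $(N_t,B_t,\pi)$, that $j$ is among the first $B_t$ members of $\pi$ in $N_t\cap(L\cup\{j\})$. By construction,
\begin{equation}\label{eq:mean}
\E\,s_j(H(u))=\theta_j.
\end{equation}
With $L$ denoting the live set at the start of the round, \textsc{Track} proceeds as follows.
\begin{enumerate}
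\item Draw $\pi$. The $i$th node of the burst selects the $i$th member $j$ of $\pi$ in $N_t\cap L$, if there is one. It is matched to $j$ with probability $\min(1,\theta_j/s_j(L))$, and is otherwise left unmatched.
\item After the burst, each $j\in L$ that was not matched is \emph{discarded}, independently, with probability $(\theta_j-s_j(L))^+/(1-s_j(L))$.
\item Remove the matched and the discarded nodes from $L$, and replace $u$ by $u-z$.
\end{enumerate}
Whatever $L$ is, each live node $j$ leaves with probability exactly $\theta_j$. So $u_j=\Pr(j\in L)$ is maintained. Moreover, correlations can arise only from two nodes leaving in the same round, and they do not spread. This gives the following lemma, proved in Appendix~\ref{sec:tech}. In it and in the next lemma, the order of the rounds and the vectors handed to \textsc{Track} are fixed.

\begin{lemma}\label{lem:indep}
On a $(\Delta,\eps)$-sparse instance, after any round and for any $A\subseteq[n]$, the total variation distance between $L\cap A$ and $H(u)\cap A$ is at most $5\eps\Delta|A|^2$.
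\end{lemma}

It follows that discards are rare.

\begin{lemma}\label{lem:track}
On a $(\Delta,\eps)$-sparse instance, \textsc{Track} matches $j$ with probability at least $1-u_j-7\sqrt{\eps\Delta^3}\,d_j$, where $u$ is the final vector.
\end{lemma}
\begin{proof}
Fix a round $t$ and write $p=p_{jt}$. For $\omega=(N,B,\pi)$, let $f_\omega(L)$ indicate that $j$ is selected when the live set is $L\cup\{j\}$. Put $X_\omega(L)=f_\omega(L)-\E f_\omega(H(u))$. Then $|X_\omega|\le1$, it vanishes unless $j\in N$, and it depends on $L$ only through $L\cap(N\setminus\{j\})$. By \eqref{eq:mean},
\[\E\,(s_j(L)-\theta_j)^2=\E\bigl(X_\omega(L)X_{\omega'}(L)\bigr),\]
where $\omega$, $\omega'=(N',B',\pi')$ and $L$ are independent.

Suppose that $N\cap N'=\{j\}$. The product has mean zero when $L$ is replaced by $H(u)$. By Lemma~\ref{lem:indep}, its true mean is at most $10\eps\Delta(|N|+|N'|)^2\le20\eps\Delta(|N|^2+|N'|^2)$. These pairs contribute at most $40\eps\Delta^3p^2$ in total. The probability that $N\cap N'$ contains $j$ and another node is at most
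\[\sum_{k\ne j}\Pr(j,k\in N_t)^2\le\eps p\sum_{k\neq j}\Pr(j,k\in N_t)\le\eps\Delta p^2.\]
Hence $\E|s_j(L)-\theta_j|\le7\sqrt{\eps\Delta^3}\,p$.

A live node $j$ is matched in this round with probability $\min(s_j(L),\theta_j)$. So the overall probability that $j$ is matched in this round is at least $z_j-7\sqrt{\eps\Delta^3}\,p_{jt}$. Sum over the rounds.
\end{proof}

Combining Lemmas~\ref{lem:plan} and~\ref{lem:track}, we get
\begin{equation}\label{eq:alg}
\ALG\ge\sum_jw_j(1-u_j)-14\sqrt{\eps\Delta'^5}\,\OPT .
\end{equation}
It remains to choose the plan and to follow each coordinate $u_j$ separately through \eqref{eq:target}.

\subsection{The Regime of Adversarial Order}

\textit{High level idea.} Suppose the optimum covers every offline node. With $c_j=1/2$, the plan assigns a total of $1-\varphi(1/2)=\frac12+\frac12\ln2$ to each node. The first $\frac12$ is collected in full and brings $u_j$ down to $\frac12$. The remaining $\frac12\ln2$ is collected at the discounted rate $2u_j$, and halves $u_j$ once more. The order of the rounds plays no role.

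\begin{theorem}\label{thm:adv}
For all $\Delta\ge1$ and $\eta>0$ there is $\eps>0$ such that every $(\Delta,\eps)$-admissible instance has an online algorithm with $\ALG\ge(3/4-\eta)\OPT$ in adversarial order.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:plan} with $K=1$,
\[c_j=1-x_j/2,\qquad b_j=x_j-\varphi(c_j)=1-c_j-c_j\ln c_j\ge0.\]
Hand $c$ and $y_t$ to \textsc{Track} whenever round $t$ arrives. Fix $j$, drop the subscript, and define
\[g(u)=\int_u^1\frac{dv}{\min(1,v/c)}.\]
The integrand is nonincreasing in $v$. So by \eqref{eq:target}, round $t$ raises $g(u)$ by at least $y_{jt}$. In any order, the final value satisfies
\[g(u)\ge(1-\delta)b=(1-\delta)\,g(c^2).\]
As $g$ is convex and decreasing with $g(1)=0$, this gives
\[1-u\ge(1-\delta)(1-c^2)=(1-\delta)\Bigl(x-\frac{x^2}4\Bigr)\ge\frac34(1-\delta)x.\]
By \eqref{eq:alg}, $\ALG\ge\bigl(\frac34(1-\delta)^2-14\sqrt{\eps\Delta'^5}\bigr)\OPT$. Choose $\delta$ small, and then $\eps$ small.
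\end{proof}

The familiar two-stage example shows that the constant is right for both kinds of admissible instances.

\begin{theorem}\label{thm:advtight}
For every $\eta>0$ there is $\Delta$ such that, for every $\eps$, some unweighted instance is $(\Delta,\eps)$-sparse, has $\eps$-small edges, and forces $\ALG\le(3/4+\eta)\OPT$ even when the order is known.
\end{theorem}
\begin{proof}
Fix a large constant $a$, and let $n\to\infty$ be even. Edges are independent. Their probability is $a/n$ in the first $n/2$ rounds and $(\ln2)/n^2$ in the following $n^2$ rounds. This instance is $(a+2,a/n)$-sparse and has $(a/n)$-small edges.

An algorithm matches at most $n/2$ nodes in the first stage. Each remaining offline node has a neighbor in the second stage with probability $\frac12+o(1)$. So $\ALG\le\frac34n+o(n)$.

In expectation only $O(1)$ edges of the second stage share their online node with another edge. So an offline algorithm can cover all but $O(1)$ of the nodes that have a neighbor in the second stage. The other offline nodes form a set of size $\frac n2+o(n)$ with high probability, and this set is independent of the first stage. Match the first stage greedily into this set. As long as $n/\sqrt a$ of its nodes are free, an online node fails with probability at most $e^{-\sqrt a}$. Hence $\OPT\ge(1-a^{-1/2}-e^{-\sqrt a})n-o(n)$.
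\end{proof}

\subsection{The Regime of Random Order}\label{sec:rand}

\textit{High level idea.} In random order, every short period contains a representative sample of the rounds. The algorithm can therefore change $c$ as it goes, keep it close to $u$, and avoid the discount in \eqref{eq:target}.

\begin{theorem}\label{thm:rand}
For all $\Delta\ge1$ and $\eta>0$ there is $\eps>0$ such that every $(\Delta,\eps)$-admissible instance has an online algorithm with $\ALG\ge(1-e^{1-e}-\eta)\OPT$ in random order.
\end{theorem}
\begin{proof}
Let $\Psi(v)=\varphi(1-v)$, which is convex and increasing with $\Psi(0)=0$. The function $\zeta(\tau)=1-e^{1-e^\tau}$ solves $\zeta'=1-\Psi(\zeta)$ with $\zeta(0)=0$. In particular $\zeta'$ is decreasing and lies in $[0,1]$. For $0\le k\le K$ put
\[c^k_j=1-x_j\zeta(k/K)\ge e^{1-e}>1/6,\qquad b^k_j=x_j\zeta'(k/K).\]
By convexity, $\varphi(c^k_j)=\Psi(x_j\zeta(k/K))\le x_j\Psi(\zeta(k/K))$. Thus $b^k_j\le x_j-\varphi(c^k_j)$, and Lemma~\ref{lem:plan} provides vectors $y^k_t$ for $1\le k\le K$.

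The algorithm draws $T$ independent uniform labels from $[K]$, sorts them, and gives the $i$th smallest to the $i$th round that arrives. Since the order is uniform, the labels of the rounds are independent and uniform. The rounds with label $k$ form \emph{phase $k$}. When round $t$ arrives in phase $k$, we hand $c^k$ and $y^k_t$ to \textsc{Track}. Inequality \eqref{eq:alg} holds conditionally on the order and the labels, so it suffices to bound the expected final value of each $u_j$.

Fix $j$ and drop the subscript. Let $Y_k$ be the sum of $y^k_{jt}$ over the rounds of phase $k$. Since $y^k_{jt}\le\eps$,
\[\E Y_k=(1-\delta)\,x\,\zeta'(k/K)/K,\qquad \operatorname{Var}Y_k\le\eps x/K.\]
By concavity of $\zeta$,
\[x\,\zeta'(k/K)/K\le c^{k-1}-c^k\le x\,\zeta'((k-1)/K)/K.\]
So the numbers $\gamma_k=c^{k-1}-c^k-\E Y_k$ are nonnegative, and their sum is at most $(1/K+\delta)x$.

During phase $k$, the value $u$ drops by the full amounts $y^k_{jt}$ as long as $u\ge c^k$. Writing $u^k$ for its value after the phase, we get $u^k\le\max(c^k,u^{k-1}-Y_k)$. Therefore
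\[(u^k-c^k)^+\le(u^{k-1}-c^{k-1})^++\gamma_k+|Y_k-\E Y_k|.\]
Summing over $k$ and using $u^0=c^0=1$ gives
\[\E(1-u^K)\ge(\zeta(1)-1/K-\delta)\,x-\sqrt{K\eps x}.\]
If $x\ge\sqrt\eps$, the last term is at most $\sqrt K\eps^{1/4}x$.

If $x<\sqrt\eps$ we argue directly. We always have $\sum_kY_k\le Kx$, so $u\ge1-K\sqrt\eps$ throughout. By \eqref{eq:target}, each round lowers $u$ by at least $u\,y^k_{jt}$. Hence
\[\E(1-u^K)\ge(1-K\sqrt\eps)\sum_k\E Y_k\ge(1-K\sqrt\eps)(\zeta(1)-1/K-\delta)\,x.\]
Since $\zeta(1)=1-e^{1-e}$, the theorem follows from \eqref{eq:alg} by choosing $1/K$ and $\delta$ small, and then $\eps$ small.
\end{proof}

\begin{theorem}\label{thm:randtight}
For every $\eta>0$ there is $\Delta$ such that, for every $\eps$, some unweighted $(\Delta,\eps)$-sparse instance with identically distributed rounds forces $\ALG\le(1-e^{1-e}+\eta)\OPT$.
\end{theorem}
\begin{proof}
In the instance of Theorem~\ref{thm:cgpv}, empty the neighborhood of every online node that picks $i>\Delta$, for an integer $\Delta\ge2$. This lowers $\OPT$ by at most $n/\Delta$ and does not help an online algorithm. The result is $(\Delta,2\Delta^2/n)$-sparse.
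\end{proof}

\subsection{The Regime of Large Probabilities}

One might expect Theorem~\ref{thm:adv} to hold for all independent arrivals, which would match the upper bound of~\cite{TWW}. It does not.

\begin{theorem}\label{thm:hard}
There is an unweighted instance with $B_t=1$ for all $t$ and a known order on which every online algorithm has $\ALG\le\frac{191}{256}\OPT<0.7461\OPT$.
\end{theorem}
\begin{proof}
There are eight offline nodes, grouped into pairs $A_1,\dots,A_4$. All choices below are uniform and independent.
\begin{itemize}
\item Rounds $1$ and $2$ have neighborhoods $A_1\cup A_2$ and $A_3\cup A_4$.
\item Round $3$ has neighborhood $A_i\cup A_k$ for random $i\in\{1,2\}$ and $k\in\{3,4\}$.
\item Round $4$ has neighborhood $A_l$ for a random $l\in\{1,2,3,4\}$.
\item For $h=1,\dots,4$, round $4+h$ is adjacent to one random node of $A_h$.
\end{itemize}
The first three rounds are the edges of a spanning tree on the four pairs. Root the tree at $A_l$. Assign round $4$ to the root, and each edge to its endpoint farther from the root. Each pair receives one online node, which can take the member that is not requested later. So $\OPT=8$.

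Suppose an online algorithm matches $m$ nodes in the first four rounds. It then matches at most $(8-m)/2$ more in expectation, so $\ALG\le4+\E m/2$. If it skips round $1$ or $2$, then $m\le3$. Otherwise, with probability $1/4$, both pairs offered in round $3$ already have a matched node. In that case the algorithm either skips round $3$, or fills a pair and loses round $4$ with probability $1/4$. Hence $\E m\le4-1/16$ and $\ALG\le191/32$.
\end{proof}

\subsection{Putting it together}

On sparse inputs the optimal ratios are thus $3/4$ and $1-e^{1-e}$. We close with two consequences. Call an instance \emph{symmetric} if it is unweighted and the law of each $(N_t,B_t)$ is invariant under permutations of the offline nodes. Then no planning is needed.

\begin{corollary}
On symmetric instances, \textsc{Greedy} satisfies the guarantees of Theorems~\ref{thm:adv} and~\ref{thm:rand}. In particular, for every constant $c$, its asymptotic ratio is at least $1-e^{1-e}$ in $\RTPAM(n,c)$, and in the same model with any other law for the number of repetitions.
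\end{corollary}
\begin{proof}
Fix the order. Suppose that $k$ offline nodes are free before round $t$. By symmetry, the number that \textsc{Greedy} leaves free is distributed as $k-\min(B_t,|N_t\cap[k]|)$, and no algorithm leaves fewer. This quantity is nondecreasing in $k$. By induction, the number of free nodes under \textsc{Greedy} is stochastically dominated by that under any online algorithm.
\end{proof}

In the \emph{query-commit} model, edges exist independently with known probabilities. The algorithm probes pairs of unmatched nodes in an order of its choice, and must take every edge that it finds.

\begin{corollary}
For every $\eta>0$ there is $\eps>0$ such that vertex-weighted bipartite query-commit matching, with weights on one side and all probabilities at most $\eps$, has a $(1-e^{1-e}-\eta)$-approximation against the offline optimum.
\end{corollary}
\begin{proof}
Present the unweighted side in random order and simulate the algorithm of Theorem~\ref{thm:rand}. For each online node, go through the live members of $\pi$, skipping ignored edges, until an edge is found. Toss the acceptance coin of step~1 before each probe. If it says to decline, replace the probe by an independent coin with the probability of that edge. The resulting matching has the same law as in the online model.
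\end{proof}

\section{Conclusion}\label{sec:conclusion}

For sparse random inputs, the optimal competitive ratio is decided by the order of the rounds alone. It is unaffected by bursts and by weights on the offline nodes, and in symmetric models \textsc{Greedy} achieves it.

Several problems remain open. For unrestricted independent single arrivals, the optimal ratio lies between $0.69$ and $191/256$. The instance of Theorem~\ref{thm:hard} uses rounds that are certain to request one of two given nodes, which cannot happen in a Poisson process. So $3/4$ may still be the answer for all Poisson arrivals with time-varying rates. Our proof does not show this, because Lemma~\ref{lem:indep} fails when two offline nodes often appear together. We also do not know whether $1-e^{1-e}$ is achievable in random order with large probabilities, which would remove the restriction from the query-commit bound. Finally, our algorithm relies on knowing the distributions, and says nothing new about an adversarial graph in random order.

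\appendix
\section{Two Technical Lemmas}\label{sec:tech}

The first lemma compares $G$ with $G^{\mathrm P}$. The loss between them comes from two draws of the same round competing for the same offline nodes. We show that this is rare once a few extra draws have been added.

\begin{lemma}[Lemma~\ref{lem:poisson} restated]
For all $\Delta\ge1$ and $\delta>0$ there is $\eps>0$ such that every $(\Delta,\eps)$-admissible instance has $\E\,\nu(G^{\mathrm P})\ge(1-\delta)\,\E\,\nu(G)$.
\end{lemma}
\begin{proof}
Write $W=\E\,\nu(G)$ and $V=\E\,\nu(G^{\mathrm P})$. We may assume $V\le W$ and $\delta<1$. Put $\gamma=\delta/4$. For $s,r\in[0,1]$, let $G_{s,r}$ contain, independently for each round, one \emph{original} draw with probability $1-s$, then $\Poi(s)$ further draws, and $\Poi(r)$ \emph{pairs} of draws. Let $F(s,r)=\E\,\nu(G_{s,r})$. We have
\begin{equation}\label{eq:F}
F(\gamma,r)\ge(1-\gamma)W,\qquad F(1,r)\le(1+2r)V,\qquad F(s,r)\le4W.
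\end{equation}
The first bound holds because each edge of a maximum matching of $G$ survives with probability $1-\gamma$. For the second, (M1) shows that the expected matching size with $\Poi(\lambda)$ draws per round is concave in $\lambda$, so its derivative at $1$ is at most $V$. By (M1) again, the pairs add at most $2r$ times this derivative. The third follows from $F(s,r)\le W+F(1,r)$.

For a graph $\Gamma$ and bursts $a,b$ with neighborhoods $N_a,N_b$, define
\begin{align*}
I(\Gamma;a,b)&=\nu(\Gamma+a)+\nu(\Gamma+b)-\nu(\Gamma)-\nu(\Gamma+a+b),\\
\kappa(\Gamma;a,b)&=|D(\Gamma)\setminus D(\Gamma+a+b)|.
\end{align*}
By (M1) and (M2), $0\le I\le|N_a|$. Let $a_t,b_t$ be fresh independent draws of round $t$, and put
\[J(s,r)=\sum_t\E\,I(G_{s,r};a_t,b_t),\qquad\Lambda(s,r)=\sum_t\E\,\kappa(G_{s,r};a_t,b_t).\]
Let $G^t$ be $G_{s,r}$ without the original draw of round $t$. Differentiating in $s$ gives
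\[-\frac{\partial F}{\partial s}=(1-s)\sum_t\E\,I(G^t;a_t,b_t)\le\frac{J(s,r)}s.\]
The inequality holds because the original draw is absent with probability $s$, independently of $G^t$.

Use a bar for the average over $r\in[0,\gamma]$. Integrating over $s\in[\gamma,1]$ and using \eqref{eq:F},
\[(1-\gamma)W\le(1+2\gamma)V+\frac1\gamma\max_s\bar J(s).\]
So it suffices to show that $\bar J(s)\le\gamma^2W$, since then $V\ge(1-4\gamma)W$. Observe that $\Lambda=-\partial_r\E|D(G_{s,r})|$ and that $n-|D|\le\nu$. By \eqref{eq:F},
\begin{equation}\label{eq:Lambda}
\bar\Lambda(s)\le4W/\gamma.
\end{equation}

\emph{Small edges.} Here $I\le1$. By (M2), $I(\Gamma;a,b)=1$ requires $N_b$ to meet $D(\Gamma)\setminus D(\Gamma+a)$. This set is independent of $b$ and has at most $\kappa$ elements. Thus $J\le\eps\Lambda$, and \eqref{eq:Lambda} finishes the proof for $\eps\le\gamma^3/4$.

\emph{Sparse instances.} We first claim that if $I(\Gamma;a,b)>0$, then $\Gamma$ contains a path from $N_a$ to $N_b$ with at most $\kappa(\Gamma;a,b)$ offline nodes.

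Let $\alpha,\beta$ be single nodes with neighborhoods $N_a,N_b$. Adding the two bursts one node at a time writes $I(\Gamma;a,b)$ as a sum of terms $I(\Gamma';\alpha,\beta)$, where $\Gamma'$ is $\Gamma$ together with part of each burst. Take a positive term. Then $\alpha$ raises $\nu(\Gamma')$, and some $k\in N_b$ lies in $D(\Gamma')\setminus D(\Gamma'+\alpha)$. Let $M$ be a maximum matching of $\Gamma'$ that misses $k$. There is an $M$-augmenting path from $\alpha$. It ends at $k$, since otherwise augmenting would give a maximum matching of $\Gamma'+\alpha$ that misses $k$.

Let $j$ be an offline node on this path. By (M3), $j\in D(\Gamma')$. After augmenting, the path from $j$ to $k$ is alternating and begins with a non-matching edge. So by (M3), $j\in D(\Gamma'+\alpha)$ would imply $k\in D(\Gamma'+\alpha)$, which is false. Hence $j\in D(\Gamma')\setminus D(\Gamma'+\alpha)$, and by (M1) the path has at most $\kappa(\Gamma;a,b)$ offline nodes. Take its part from the last node in $N_a$ to the next node in $N_b$ (possibly the same node). This part uses no node of either burst, which proves the claim.

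Next we bound the probability of a short path. Call the neighborhood of an original or further draw of $G_{s,r}$ a \emph{link}, and do the same for the union of the two neighborhoods of a pair. Sparsity gives $\E(|N_t|\mid j\in N_t)\le\Delta$. Summing over $j$ gives $\E|N_t|^2\le\Delta\,\E|N_t|$, and so $\E|N_t|\le\Delta$. Therefore the expected total size of the links containing a given node is at most $\Delta^2+4r\Delta^2\le5\Delta^2$.

A shortest chain of links uses each link once. Distinct original draws belong to independent rounds, and the other links form a Poisson process. So the expected number of nodes within fewer than $\ell$ links of a given node is at most $(5\Delta^2)^\ell$. Each such node lies in the neighborhood of $b_t$ with probability at most $\eps$. Thus the neighborhoods of $a_t$ and $b_t$ are joined by a path with at most $\ell$ offline nodes with probability at most $\eps(5\Delta^2)^\ell\,\E|N_t|$.

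Let $m=\sum_t\E|N_t|=\sum_jd_j$. By Lemma~\ref{lem:degree} with unit weights, $m\le2\Delta W$. For a parameter $R$, split according to whether $|N_a|>R$, or $\kappa>\ell$, or neither. By Markov's inequality and the claim,
\[J\le\frac{\Delta^2}{R^2}\,m+\frac R\ell\,\Lambda+R\,\eps\,(5\Delta^2)^\ell\,m.\]
In view of \eqref{eq:Lambda}, we get $\bar J(s)\le\gamma^2W$ by choosing $R$ large, then $\ell$ large, and then $\eps$ small.
\end{proof}

The second lemma says that the live set is close to a product distribution on every small set of nodes.

\begin{lemma}[Lemma~\ref{lem:indep} restated]
On a $(\Delta,\eps)$-sparse instance, after any round and for any $A\subseteq[n]$, the total variation distance between $L\cap A$ and $H(u)\cap A$ is at most $5\eps\Delta|A|^2$.
\end{lemma}
\begin{proof}
Consider an ideal process on $A$ in which each remaining node $j$ leaves in each round independently with probability $\theta_j$. Its state has the law of $H(u)\cap A$. We couple it with \textsc{Track} round by round.

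Suppose the two agree on $A$ before round $t$, and condition on the entire history. Let $\mu$ and $\mu'$ be the laws of the set of nodes that leave $A$ in the real and the ideal process. They have the same marginals $\theta_j$. Let $m$ and $m'$ be the expected numbers of pairs that leave together under $\mu$ and $\mu'$. By the Bonferroni inequalities,
\[\mu(\emptyset)-\mu'(\emptyset)\le m,\qquad\sum_j\bigl(\mu(\{j\})-\mu'(\{j\})\bigr)^+\le2m',\qquad\sum_{|S|\ge2}\mu(S)\le m.\]
So the total variation distance between $\mu$ and $\mu'$ is at most $2m+2m'$.

Under \textsc{Track}, node $j$ leaves only if $j\in N_t$ or its discard coin succeeds. These coins are independent of each other and of $N_t$, and the coin of $j$ succeeds with probability at most $\theta_j\le p_{jt}$. So $j$ and $k$ both leave with probability at most $\Pr(j,k\in N_t)+3p_{jt}p_{kt}\le4\eps p_{jt}$. In the ideal process this probability is $\theta_j\theta_k\le\eps p_{jt}$.

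Hence the coupling fails in round $t$ with probability at most $10\eps\sum p_{jt}$, where the sum is over pairs $j<k$ in $A$. Summing over $t$ and using $d_j\le\Delta$ gives the bound.
\end{proof}

\end{document}
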